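# Versality for toric Gorenstein singularities via multiplication tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altmann described the versal deformation of an isolated toric Gorenstein singularity $Y$ in terms of the edges of a lattice polytope. We give a short proof of his theorem, including the scheme structure of the base and his statements for non-isolated singularities. The coordinates and the equations of the base are read off from the multiplication table of an arbitrary deformation. Neither the equations of $Y$ nor the space $T^2_Y$ are computed.

**Contents**

1. Introduction
2. The Minkowski scheme and its family
3. The graded deformations of $Y$
4. The existence of gradings
5. Proof of the theorem of §2

## 1 Introduction

**(1.1)** A lattice polytope $Q$ with primitive edges determines an affine toric Gorenstein variety $Y$. In [Al2], Altmann constructed a deformation of $Y$ over a scheme $\bar{\mathcal M}$ defined by power sums, with one variable for each edge. He proved that it is versal when the singularity is isolated. The scheme $\bar{\mathcal M}$ can be reducible or non-reduced, and the hard part is to show that the power sums generate exactly the right ideal.

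**(1.2)** The original proof lifts the equations of $Y$ and their relations, and then evaluates the obstruction map in a combinatorial model of $T^2_Y$. Generalizations based on obstruction calculus are due to Altmann and Kastner [AK], to Altmann, Constantinescu and Filip [ACF2], and to Filip [Fi1].

The closest work to ours is Filip's recent paper [Fi2], which avoids this calculus. For any affine toric variety and any primitive degree, he obtains a universal equivariant family by perturbing a Gröbner basis. Its base is cut out by the coefficients of the remainders of $S$-polynomials, and its reduced components are matched with Minkowski decompositions. For isolated Gorenstein singularities, versality follows from a comparison with an equivariant hull and the known degrees of $T^1_Y$. To arrive at Altmann's theorem by this route, one also has to identify that base with $\bar{\mathcal M}$ as a scheme.

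**(1.3)** We stay in Altmann's setting and go directly to his equations. The coordinate ring of $Y$ is a direct sum of weight spaces, each free of rank one over a polynomial ring $\mathbb C[t]$. In §2 we write the family in the same form, which makes flatness evident, and we state the theorem.

The main step is §3. In a deformation that keeps the weight grading, each edge of $Q$ singles out a structure constant $t+s_i$. Around a 2-face, suitable powers of these constants have product $1$. The logarithm of this identity consists of Altmann's power sums.

In §4 we show that every deformation admits such a grading if $\dim T^1_Y<\infty$, and §5 collects the results. We need no Gröbner bases, deformations of pairs, equivariant hulls, or formulas for $T^1_Y$ and $T^2_Y$. The background required is the textbook material recalled in (2.1), (3.1), (4.1) and (5.3). A quadrangle serves as a running example.

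**(1.4)** *Sources of the ideas.* The exponents $\underline\eta(c)$ and the use of monotone paths in §2 are Altmann's, and Lemma (2.2) is a form of [Al2, (3.4)]. Viewing $Y$ as a variety with torus action over the $t$-line comes from [AH] and [IV]. Flatness is derived from freeness in [ACF1] and [ACF2], and the latter isolates an edge much as we do in (3.2). Monic polynomials attached to edges occur in [Fi1].

In [Fi2], structure constants in a lifted basis are used to prove universality, and Minkowski decompositions are recovered from the multiplication in a fiber. The conclusion of (4.2) is due to Altmann [Al1], and (4.3) is an elementary case of the equivariance principle of Pinkham [Pi] and Rim [Ri]. Both are proved here. Our contribution is the argument of (3.3), which determines all structure constants over a non-reduced base.

## 2 The Minkowski scheme and its family

**(2.1)** Let $Q\subseteq\mathbb R^n$ be a lattice polytope of positive dimension with $0$ as a vertex. As in [Al2], its oriented edges $d^1,\dots,d^N$ are assumed to be primitive. This is automatic for an isolated singularity of dimension at least three.

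Let $M=\mathbb Z^n$ be the dual lattice. For $c\in M$ and a vertex $a$, put
$$\eta_0(c):=-\min\langle Q,c\rangle,\qquad C_a:=\{c\in M\mid \langle a,c\rangle=-\eta_0(c)\}.$$
The monoid $C_a$ consists of the lattice points of an $n$-dimensional cone, so it contains a basis of $M$. The toric variety of the cone over $Q$ is $Y=\operatorname{Spec}A$, where
$$A=\bigoplus_{c\in M}\mathbb C[t]\cdot t^{\eta_0(c)}x^c\ \subseteq\ K:=\mathbb C[t^{\pm1}][M].$$

We say that the monomial $\chi^u=t^kx^c$ has *degree* $u=[c,k]$ and *weight* $c$. A degree is also regarded as the affine function $u(a)=\langle a,c\rangle+k$. Thus $\chi^u\in A$ if and only if $u\ge0$ on $Q$. The degree $R^*=[0,1]$ of $t$ is the constant function $1$.

An edge path is recorded by the vector $\lambda\in\mathbb Z^N$ that counts, with signs, how often each edge is used. The boundary of a 2-face $\varepsilon$ gives a vector $(\varepsilon_1,\dots,\varepsilon_N)$. We use two standard facts about polytopes.

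* **(P1)** Every closed edge path is an integral combination of boundaries of 2-faces.
* **(P2)** Let an affine function attain its minimum on $Q$ at the vertex $a$. From any vertex there is an edge path to $a$ along which the function strictly decreases until it reaches its minimum, and then stays constant.

**(2.2)** Altmann's scheme $\mathcal M\subseteq\mathbb C^N$ is defined by
$$\sum_i\varepsilon_i\,t_i^k\,d^i=0\qquad(\varepsilon\text{ a 2-face},\ k\ge1).$$
Let $\Gamma\subseteq\mathbb Z^N$ be the group of integral vectors in the rational span of all $(\varepsilon_i\langle d^i,c\rangle)_i$. Each $\gamma\in\Gamma$ has coordinate sum zero, and the equations of $\mathcal M$ say that $\sum_i\gamma_it_i^k=0$ for all $\gamma\in\Gamma$ and $k\geq 1$.

For a $\mathbb C$-algebra $B$, a tuple $s\in B^N$ and $\gamma\in\mathbb Z^N$, we write
$$(t+s)^\gamma:=\prod_i(t+s_i)^{\gamma_i}\in B((t^{-1}))^\times.$$

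**Lemma:** *Let $\sum_i\gamma_i=0$. Then $(t+s)^\gamma=1$ if and only if $\sum_i\gamma_is_i^k=0$ for all $k\ge1$.*

**Proof:** The product equals $\prod_i(1+s_i/t)^{\gamma_i}\in1+t^{-1}B[[t^{-1}]]$, and its logarithm is
$$\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\,t^{-k}\sum_i\gamma_is_i^k.\qquad\Box$$

After clearing denominators, $(t+s)^\gamma=1$ is an identity in $B[t]$, so it survives any translation of $t$. Hence $\mathcal M$ is invariant under translation along $(1,\dots,1)$. The quotient is the *Minkowski scheme* $\bar{\mathcal M}$. We identify it with the slice of $\mathcal M$ on which the first coordinate vanishes. Then $\mathcal M=\bar{\mathcal M}\times\mathbb C$ via $t_i=t+s_i$, where $s_1=0$.

**Example:** The quadrangle $Q_4$ of [Al2, (9.2)] has the edges $(1,0)$, $(1,2)$, $(-2,-1)$, $(0,-1)$, starting from $0$. The conditions on $s$ are
$$t(t+s_2)=(t+s_3)^2,\qquad(t+s_2)^2=(t+s_3)(t+s_4).$$
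They give $s=(0,2\delta,\delta,3\delta)$ with $\delta^2=0$. So $\bar{\mathcal M}$ is a double point.

**(2.3)** For a vertex $a$, choose a path $\lambda$ from $0$ to $a$ and set
$$\underline\eta^a(c):=\bigl(-\lambda_i\langle d^i,c\rangle\bigr)_i\in\mathbb Z^N/\Gamma.$$
By (P1), this does not depend on the path. It is additive in $c$ and has coordinate sum $-\langle a,c\rangle$. If the $i$-th edge joins $a$ and $b$, and $e_i$ is the $i$-th unit vector, then
$$\underline\eta^a(c)-\underline\eta^b(c)=\langle b-a,c\rangle\,e_i.\tag{1}$$

Let $c\in C_a$, and let $b$ be any vertex. Summing (1) along a path as in (P2) shows that
$$\underline\eta^a(c)-\underline\eta^b(c)\ \text{ has a representative in }\mathbb N^N,\tag{2}$$
and that this difference vanishes if also $c\in C_b$. So we may define $\underline\eta(c):=\underline\eta^a(c)$ for $c\in C_a$.

Given $c,c'\in M$, choose $b$ with $c+c'\in C_b$ and apply (2) to both $c$ and $c'$. It follows that $\underline\eta(c)+\underline\eta(c')-\underline\eta(c+c')$ has a representative $m(c,c')\in\mathbb N^N$.

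**Definition:** *For a $\mathbb C$-algebra $B$ and a point $s\in\mathcal M(B)$, put*
$$y_c:=(t+s)^{\underline\eta(c)}x^c,\qquad A(s):=\bigoplus_{c\in M}B[t]\,y_c\ \subseteq\ B((t^{-1}))[M].$$

The $y_c$ are well defined by Lemma (2.2). They satisfy $y_0=1$ and
$$y_c\,y_{c'}=(t+s)^{m(c,c')}\,y_{c+c'}.\tag{3}$$
Thus $A(s)$ is a $B$-algebra with the $B$-basis $\{t^ky_c\}$. Its formation commutes with base change, and over $\mathbb C$ we have $A(0)=A$. Taking for $s$ the coordinate functions of $\bar{\mathcal M}$, we obtain a flat family
$$\mathcal Y=\operatorname{Spec}A(s)\longrightarrow\bar{\mathcal M}$$
with special fiber $Y$.

**(2.4)** We check that this is Altmann's family. Let $R^*$ and $[c^v,\eta_0(c^v)]$, $v=1,\dots,w$, generate the monoid of degrees of $A$. In $\mathbb C[M\oplus\mathbb Z^N/\Gamma]$, let $t_i$ and $Z_c$ be the monomials with exponents $[0,e_i]$ and $[c,\underline\eta(c)]$. The family of [Al2, (5.1)] is $\bar X\times_{\bar S}\mathcal M\to\bar{\mathcal M}$, where $\bar S$ and $\bar X$ are the spectra of the subrings
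$$\mathcal O(\bar S)=\mathbb C[t_1,\dots,t_N],\qquad\mathcal O(\bar X)=\mathcal O(\bar S)[Z_{c^1},\dots,Z_{c^w}]$$
of this group ring.

For $c\in C_a$, write $[c,\eta_0(c)]$ as a sum of generators and evaluate at $a$. This shows that $R^*$ does not occur, and that every $c^v$ which occurs lies in $C_a$. Since $\underline\eta$ is additive on $C_a$, the element $Z_c$ is a monomial in the $Z_{c^v}$.

Moreover, $Z_cZ_{c'}=\prod_it_i^{m_i(c,c')}Z_{c+c'}$. Hence $\mathcal O(\bar X)=\bigoplus_c\mathcal O(\bar S)Z_c$, and the base change $t_i\mapsto t+s_i$ turns its multiplication table into (3). Therefore $\mathcal Y=\bar X\times_{\bar S}\mathcal M$. In particular, $\mathcal Y$ is of finite type.

**Remark:** The other assertions of [Al2, (5.1)] also follow, although we will not use them. They concern the toric varieties $S$ and $X$ of the cones
$$C(Q)=\mathbb R^N_{\ge0}\cap\Gamma^\perp\quad\text{and}\quad\{(p,\tau)\mid\tau\in C(Q),\ p\in Q_\tau\},$$
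where $Q_\tau$ has the edges $\tau_id^i$ and the vertex $0$ is kept fixed. The dual of $C(Q)$ is spanned by the $e_i$, so $S$ is the normalization of $\bar S$. By (2), we have $-\min\langle Q_\tau,c\rangle=\langle\tau,\underline\eta(c)\rangle$, whence $\mathcal O(X)=\bigoplus_c\mathcal O(S)Z_c$. Thus $X=\bar X\times_{\bar S}S$. Being normal, and finite and birational over $\bar X$, it is the normalization of $\bar X$.

**(2.5)** An *Artin ring* will be a finite-dimensional local $\mathbb C$-algebra $(B,\mathfrak m)$. A *deformation* over $B$ is a flat $B$-algebra $\mathcal A$ with an identification $\mathcal A/\mathfrak m\mathcal A=A$. A point $s\in\bar{\mathcal M}(B)$ is called *nilpotent* if all $s_i$ lie in $\mathfrak m$. In that case $A(s)$ is a deformation.

Versality of $\mathcal Y$ means the following lifting property. Let $B\to B'$ be a surjection of Artin rings, $\mathcal A$ a deformation over $B$, and $\mathcal A\otimes_BB'\cong A(s')$ an isomorphism of deformations with $s'\in\bar{\mathcal M}(B')$ nilpotent. Then $s'$ lifts to some $s\in\bar{\mathcal M}(B)$, and the isomorphism lifts to $\mathcal A\cong A(s)$.

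**Theorem** (Altmann [Al2, (5.1), (6.2), (7.2)])**:**

* (a) *The family $\mathcal Y\to\bar{\mathcal M}$ is flat, with special fiber $Y$.*
* (b) *Its Kodaira–Spencer map is an isomorphism from $T_0\bar{\mathcal M}$ onto $T^1_Y(-R^*)$.*
* (c) *If $\dim T^1_Y<\infty$, for instance if the singularity is isolated, then $T^1_Y=T^1_Y(-R^*)$ and the family is versal, hence miniversal.*
* (d) *Its obstruction map is injective, whether or not $T^1_Y$ is finite-dimensional.*

Part (a) has just been proved. The other parts are proved in §5.

## 3 The graded deformations of $Y$

**(3.1)** A deformation is *graded* if it carries an $M$-grading $\mathcal A=\bigoplus_c\mathcal A_c$ that has $B$ in weight zero and induces the weight grading of $A$. The deformations $A(s)$ are graded. The only general fact needed in this section is the following.

* **(D1)** If $F$ is a flat module over an Artin ring, then any lift of a basis of $F/\mathfrak mF$ is a basis of $F$ [St, Tag 051F].

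**(3.2)** We first locate $s_i$ in the multiplication table of $A(s)$.

**Lemma:** *Let the edge $d^i$ run from $a$ to $b$. There are $c^+\in C_a$ and $c^-\in C_b$ with $c^++c^-\in C_b$ and $\langle d^i,c^+\rangle=1$. The group $M$ is generated by $c^+$ and $C_a\cap C_b$.*

**Proof:** Choose $c_0\in M$ whose minimum on $Q$ is attained exactly along the edge. For any $c\in M$ and $k\gg0$, the form $kc_0+c$ is minimal on $Q$ where $c$ is minimal on the edge. As $d^i$ is primitive, there is $c_1\in M$ with $\langle d^i,c_1\rangle=1$. Take $c^\pm=kc_0\pm c_1$.

If $\langle d^i,c\rangle=0$, then $c=(kc_0+c)-kc_0$ is a difference of elements of $C_a\cap C_b$ for $k\gg 0$. This gives the last claim. $\Box$

We fix such a pair for each edge. By (1),
$$\underline\eta(c^+)+\underline\eta(c^-)-\underline\eta(c^++c^-)=\underline\eta^a(c^+)-\underline\eta^b(c^+)=e_i.$$
So in $A(s)$ we have
$$y_{c^+}\,y_{c^-}=(t+s_i)\,y_{c^++c^-}.\tag{4}$$

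**Example:** For $Q_4$, the four equations (4) can be taken to be
$$\begin{aligned}
y_{[1,0]}\,y_{[-1,1]}&=t\,y_{[0,1]}, & y_{[-1,1]}\,y_{[-1,0]}&=(t+2\delta)\,y_{[-2,1]},\\
y_{[0,-1]}\,y_{[1,-1]}&=(t+\delta)\,y_{[1,-2]},\qquad & y_{[1,-1]}\,y_{[0,1]}&=(t+3\delta)\,y_{[1,0]}.
\end{aligned}$$

**(3.3) Proposition:** *The lifting property of (2.5) holds whenever $\mathcal A$ and the isomorphism $\mathcal A\otimes_BB'\cong A(s')$ are graded. In particular (take $B'=\mathbb C$), every graded deformation is isomorphic to $A(s)$ for some nilpotent $s\in\bar{\mathcal M}(B)$.*

**Proof:** *(i) Coordinates.* Lift $t,y_c\in A(s')$ to elements $t\in\mathcal A_0$ and $\tilde y_c\in\mathcal A_c$. By (D1), the $t^k\tilde y_c$ form a $B$-basis of $\mathcal A$. Hence $\mathcal A_c=B[t]\,\tilde y_c$, and $\mathcal A\subseteq\mathcal A[t^{-1}]$.

The algebra $\mathcal A[t^{-1}]$ is $B$-flat and reduces to $K$ modulo $\mathfrak m$. Let $c$ run through a basis of $M$ contained in the monoid $C_0$ of the vertex $0$. For these $c$ we have $y_c=x^c$. So $\tilde y_c$ is a unit of $\mathcal A[t^{-1}]$, and we name it $x^c$. By (D1) again, this identifies $\mathcal A[t^{-1}]$ with $B[t^{\pm1}][M]$. Over $B'$, the resulting embedding of $\mathcal A$ becomes the defining embedding of $A(s')$.

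For arbitrary $c\in M$, we can now write $\tilde y_c=h(c)\,x^c$ with $h(c)\in B[t^{\pm1}]$. Since $h(c)\equiv t^{\eta_0(c)}$ modulo the nilpotent ideal $\mathfrak m$, it is a unit of $B[t^{\pm1}]$. From $\mathcal A_c\mathcal A_{c'}\subseteq\mathcal A_{c+c'}$ we get
$$p(c,c'):=\frac{h(c)\,h(c')}{h(c+c')}\in B[t].$$
The subring $\mathcal A$ is determined by the classes of the $h(c)$ in the group
$$D:=B[t^{\pm1}]^\times/B[t]^\times.$$

*(ii) Vertices.* If $c,c'\in C_a$, then $p(c,c')\equiv1$ modulo $\mathfrak m$, so $p(c,c')$ is a unit of $B[t]$. Hence $h:C_a\to D$ is a homomorphism of monoids. It extends uniquely to a group homomorphism $h_a:M\to D$. Our choice of coordinates gives $h_0=1$.

*(iii) Edges.* Let $d^i$ run from $a$ to $b$, and put $p:=p(c^+,c^-)$. By (4), the image of $p$ in $B'[t]$ is $t+s'_i$. By (D1), the powers $1,p,p^2,\dots$ therefore form a $B$-basis of $B[t]$. Expanding $t$ in this basis gives
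$$t+s_i=p\,q\qquad\text{with }s_i\in B,\ q\in B[t].$$
Over $B'$, both $t+s_i$ and $p$ are monic of degree one. Hence $q$ maps to $1$, and $s_i$ maps to $s_i'$. In particular, $q$ is a unit of $B[t]$. In $D$ we obtain
$$t+s_i=p=\frac{h_a(c^+)\,h_b(c^-)}{h_b(c^++c^-)}=\frac{h_a(c^+)}{h_b(c^+)}.$$
On $C_a\cap C_b$, the homomorphisms $h_a$ and $h_b$ agree. By Lemma (3.2), it follows that
$$h_b(c)=h_a(c)\cdot(t+s_i)^{-\langle d^i,c\rangle}\quad\text{in }D,\text{ for all }c\in M.\tag{5}$$

*(iv) 2-faces.* Apply (5) around the boundary of a 2-face $\varepsilon$. With $\gamma=(\varepsilon_i\langle d^i,c\rangle)_i$, we find that $(t+s)^\gamma$ is trivial in $D$, so it is a polynomial in $t$. It also lies in $1+t^{-1}B[[t^{-1}]]$, because $\sum_i\gamma_i=0$. Thus it equals $1$, and Lemma (2.2) shows that $s\in\mathcal M(B)$.

Now apply (5) along a path from $0$ to $a$. Since $h_0=1$, this gives $h_a(c)=(t+s)^{\underline\eta^a(c)}$ in $D$. Hence $\mathcal A=A(s)$ as subrings of $B[t^{\pm1}][M]$.

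Finally, we replace the coordinate $t$ by $t+s_1$ and each $s_i$ by $s_i-s_1$. This moves $s$ into $\bar{\mathcal M}(B)$. It changes nothing over $B'$, since $s_1'=0$. $\Box$

## 4 The existence of gradings

**(4.1)** Write $A=P/I$, where $P$ is a polynomial ring whose variables map to monomials. Let $f_1,\dots,f_r$ be homogeneous generators of $I$; their shape will not matter. We recall two standard facts (see [Ar], [Se]).

* **(D2)** The deformations over $\mathbb C[\delta]/(\delta^2)$ are classified by the finitely generated, $\mathbb Z^{n+1}$-graded $A$-module
$$T^1_Y=\operatorname{coker}\bigl(\operatorname{Der}(P,A)\to\operatorname{Hom}_P(I,A)\bigr).$$
The map $f_j\mapsto g_j$ corresponds to the equations $f_j+\delta g_j$. This module is supported on the singular locus of $Y$.
* **(D3)** The deformations over $B$ are the algebras $(B\otimes P)/(F_1,\dots,F_r)$, where $F_j$ lifts $f_j$ and every relation among the $f_j$ lifts to one among the $F_j$. If $\mathcal A$ is a deformation over $B$ and $B\to B'$ is surjective, then any such presentation of $\mathcal A\otimes_BB'$, together with its relations, lifts to $\mathcal A$.

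**(4.2) Lemma:** *If $\dim T^1_Y<\infty$, then $T^1_Y=T^1_Y(-R^*)$.*

**Proof:** Let $\xi:I\to A$ be homogeneous of degree $-R$, with non-zero class in $T^1_Y$. For a vertex $a$, let $K_a\subseteq K$ be spanned by the $\chi^u$ with $u(a)\ge0$. Then $A=\bigcap_aK_a$.

Let $L$ be the set of derivations $P\to K$ of degree $-R$ that restrict to $\xi$. Let $L_a\subseteq L$ consist of those with values in $K_a$. Our assumption on $\xi$ means that
$$\bigcap_aL_a=\emptyset.\tag{6}$$

If $a$ and $b$ are adjacent, then $K_a\cap K_b$ is the localization of $A$ at a monomial. It is smooth, because $b-a$ is primitive. By (D2), the class of $\xi$ vanishes in this localization. Hence
$$L_a\cap L_b\neq\emptyset\quad\text{for adjacent vertices }a,b.\tag{7}$$
In particular, no $L_a$ is empty.

Two elements of $L$ differ by a derivation $A\to K$ of degree $-R$. It has the form $\chi^u\mapsto\ell(u)\chi^{u-R}$, with $\ell:\mathbb Z^{n+1}\to\mathbb C$ additive. Its values lie in $K_a$ if and only if $\ell(u)=0$ for all $\chi^u\in A$ with $u(a)<R(a)$. Two cases are of interest.

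* If $R(a)\le0$, there is no such $u$. So $L_a=L$.
* If $R(a)\ge2$, these $u$ include $R^*$ and all $[c,\eta_0(c)]$ with $c\in C_a$, which generate $\mathbb Z^{n+1}$. So $L_a$ is a single point.

Suppose that the maximum of $R$ on $Q$ is at least $2$. Let it be attained at the vertex $a$, and write $L_a=\{\theta\}$. Let $b$ be a vertex with $R(b)\ge1$. By (P2), applied to $-R$, there is a path from $b$ to a on which every vertex after $b$ has $R\ge2$. Following it backwards and using (7), we get $\theta\in L_b$. For all other vertices $b$ we have $L_b=L$. This contradicts (6).

Hence $u:=R^*-R$ is non-negative on $Q$, that is, $\chi^u\in A$. We claim that $\chi^{ku}\xi$ has non-zero class for every $k\ge0$. Otherwise it is the restriction of a derivation $\theta:P\to A$ of degree $ku-R$, and then $\chi^{-ku}\theta\in L$. This element lies in $L_a$ if $R(a)=1$, since then $u(a)=0$. It also lies in $L_a=L$ if $R(a)\le0$. Again this contradicts (6).

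So $T^1_Y$ is non-zero in all the degrees $ku-R$. Since its dimension is finite, $u=0$. $\Box$

**(4.3)** A *small extension* is a surjection of Artin rings $B\to B'=B/(\delta)$ with $\delta\ne0$ and $\delta\mathfrak m=0$.

**Lemma:** *Let $B\to B'$ be a small extension. Let $\mathcal A$ be a deformation over $B$ such that $\mathcal A'=\mathcal A\otimes_BB'$ is graded.*

* (i) *$\mathcal A'$ extends to a graded deformation over $B$.*
* (ii) *If $T^1_Y$ is concentrated in weight zero, then the grading of $\mathcal A'$ lifts to $\mathcal A$ itself.*

**Proof:** In this proof, homogeneity refers to the weight. Present $\mathcal A'$ by homogeneous generators and equations, and lift this presentation to $\mathcal A$ by (D3). The equations of $\mathcal A$ take the form $F_j+\delta g_j$. Here $F_j$ is homogeneous of the same weight as $f_j$, and $g_j\in P$ has no component of that weight.

Let $\sum_jr_jf_j=0$ be a homogeneous relation of weight $c$. Lift it to a homogeneous relation over $B'$, and then to a relation over $B$. Split the coefficients in the same way, as $G_j+\delta q_j$. We obtain
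$$0=\sum_j(G_j+\delta q_j)(F_j+\delta g_j)=\sum_jG_jF_j+\delta\sum_j(r_jg_j+q_jf_j).$$
On the right, the first sum has weight $c$, and the second has no component of weight $c$. So both vanish.

The vanishing of the first sum shows that $(B\otimes P)/(F_1,\dots,F_r)$ is flat. This proves (i).

The vanishing of the second shows that $f_j\mapsto g_j$ defines an element of $\operatorname{Hom}_P(I,A)$. Its component of weight zero is $0$. Under the hypothesis of (ii), there is therefore a derivation $\theta$ of $P$ with $\theta(f_j)\equiv g_j$ modulo $I$. The ideals $(F_j+\delta\theta(f_j))_j$ and $(F_j+\delta g_j)_j$ both contain $\delta I$, so they coincide. Hence the automorphism $\mathrm{id}+\delta\theta$ of $B\otimes P$ identifies the graded deformation from (i) with $\mathcal A$, and it is the identity over $B'$. $\Box$

## 5 Proof of the theorem of §2

**(5.1)** *The Kodaira–Spencer map.* Let $B=\mathbb C[\delta]/(\delta^2)$. A tangent vector $v\in T_0\bar{\mathcal M}$ is sent to the class of $\mathcal A=A(\delta v)$. If $\delta$ is given the degree $R^*$, this algebra is $\mathbb Z^{n+1}$-graded. So its class lies in $T^1_Y(-R^*)$.

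Conversely, $R^*$ has weight zero. By (D2), every element of $T^1_Y(-R^*)$ is thus represented by a graded deformation, and it lies in the image by Proposition (3.3).

For injectivity, suppose that $\mathcal A$ is trivial, so that $\mathcal A\to A$ has an algebra section $\sigma$. Let $\sigma_0$ be the weight-preserving part of $\sigma$. Since $\sigma-\sigma_0$ has values in the square-zero ideal $\delta\mathcal A$, comparing weights in $\sigma(fg)=\sigma(f)\sigma(g)$ shows that $\sigma_0$ is an algebra section too. Hence $\mathcal A\cong B\otimes A$ as graded deformations.

For each edge, consider the annihilator in $\mathcal A_0$ of $\mathcal A_{c^++c^-}/\mathcal A_{c^+}\mathcal A_{c^-}$. By (4), it is the ideal $(t+\delta v_i)$. For $B\otimes A$, these $N$ ideals coincide. So $v_i=v_1=0$ for all $i$, and (b) is proved.

**(5.2)** *Versality.* Let $\dim T^1_Y<\infty$; by (D2), this holds if the singularity is isolated. By Lemma (4.2), $T^1_Y=T^1_Y(-R^*)$, which has weight zero. Every surjection of Artin rings is a composite of small extensions, so it suffices to check the lifting property for these. Lemma (4.3)(ii) lifts the grading of $A(s')$ to $\mathcal A$, and Proposition (3.3) then applies. This proves (c).

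**Example:** The first-order deformation belonging to $Q_4$ does not extend to $\mathbb C[\delta]/(\delta^3)$. An extension would give $t(t+s_2)=(t+s_3)^2$ with $s_3\equiv\delta$ modulo $\delta^2$. The constant terms would then force $\delta^2=0$.

**Remark:** Suppose that the singularity is isolated.

1. The family is also miniversal for the analytic germ, which has the same infinitesimal deformation theory as $Y$. Indeed, an analytic miniversal deformation exists by Grauert's theorem [Gr]. The classifying map from $(\bar{\mathcal M},0)$ to its base is an isomorphism on completions, by uniqueness of formal miniversal families. Hence it is an isomorphism.
2. If $\dim Q\ge3$, every 2-face is a triangle. The linear equations of $\mathcal M$ force the three coordinates belonging to a triangle to agree. Any two edges are linked by a chain of 2-faces, so $\bar{\mathcal M}$ is a reduced point and $Y$ is rigid.

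**(5.3)** *The obstruction map.* Let $\Lambda$ be the ring of polynomial functions on $T_0\bar{\mathcal M}$, and let $\mathfrak n$ be the ideal of the origin. Then $\bar{\mathcal M}=\operatorname{Spec}\Lambda/J$ for a homogeneous ideal $J\subseteq\mathfrak n^2$. The space $W$ of [Al2, (7.2)] is $J/\mathfrak nJ$.

Fix $k\ge2$ with $J\cap\mathfrak n^k\subseteq\mathfrak nJ$. A non-zero $\varphi\in W^*$, with kernel $J_\varphi/\mathfrak nJ$, defines a small extension
$$B=\Lambda/(J_\varphi+\mathfrak n^k)\longrightarrow B'=\Lambda/(J+\mathfrak n^k).$$
The obstruction map $W^*\to T^2_Y$ sends $\varphi$ to the usual obstruction class. This class vanishes if and only if the restriction of $\mathcal Y$ to $B'$ extends to $B$.

Suppose that it vanishes. By Lemma (4.3)(i), there is a graded extension. By Proposition (3.3), the projection $\Lambda/J\to B'$ then lifts to a local homomorphism $\Lambda/J\to B$. This lift kills $\mathfrak n^k$, so it gives a section $B'\to B$.

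The kernel of $B\to B'$ lies in $\mathfrak m^2$. Hence the section is surjective on cotangent spaces, and therefore surjective. This is impossible, since $\dim_{\mathbb C}B=\dim_{\mathbb C}B'+1$. Thus (d) holds, and Theorem (2.5) is proved. $\Box$
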